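# Addition energies of a quantum dot with a local moment – exact interlacing and the largest possible level spacing

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite Anderson model with arbitrary host levels and couplings is treated without approximation. We prove that: i) every addition energy solves the one-electron secular equation with a shifted impurity level; ii) for $U>0$ the shift is monotone in the numbers of up and down electrons; iii) for $U>0$ exactly two addition energies lie between neighbouring host levels, and the ground state energy is strictly convex in the electron number. For a uniform host, away from the band edges, every level spacing is below twice the mean spacing $\Delta$, and the constant two is optimal. The spacing of order $(U\Gamma)^{1/2}\gg\Delta$ predicted near the symmetric point therefore does not occur. We also obtain bounds for the spin gap and for impurities with many levels.

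## I. Why a local moment cannot produce a large level spacing.

The Coulomb blockade peaks of a quantum dot measure the addition energies and their spacings,

$$\mu_N=E_N-E_{N-1},\qquad \Delta_N=\mu_{N+1}-\mu_N ,$$

where $E_N$ is the ground state energy of $N$ electrons. A constant charging energy adds the same amount to every $\Delta_N$, and we omit it. The measured spacings fluctuate [2–4], in some samples by much more than the mean spacing $\Delta$.

Miller [1] proposed that a virtual state on a short periodic orbit acts as an Anderson impurity, with repulsion $U$ and width $\Gamma$. From the Bethe equations for equally spaced host levels he concluded that the compressibility vanishes at the symmetric point. He found there that the quantity

$$\Delta_*=\tfrac14\,(E_{N+2}-2E_N+E_{N-2}),\qquad N \text{ even}, \tag{1}$$

reaches $(U\Gamma)^{1/2}\gg\Delta$, up to a logarithm.

An impurity in a finite host is known as a Kondo box [5]. Pereira *et al.* [6] obtained its addition spectrum for a uniform wire in the Kondo limit, by expansions at weak and strong coupling and by numerical solution of the Bethe equations. Liu *et al.* [7] treated chaotic hosts in slave-boson mean field theory, which replaces the impurity by a non-interacting resonant level. The closest rigorous result is that of Kaul *et al.* [8], who extended the positivity argument of Lieb and Mattis [9] and determined the ground state spin at fixed $N$. We know of no earlier theorem that locates the addition energies at arbitrary coupling. Even $\Delta_N\ge0$ needs proof, since it can fail for repulsive electrons [10].

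Our main result is that for host levels $\varepsilon_1<\varepsilon_2<\dots$ and every $U>0$

$$\varepsilon_{n-1}<\mu_{2n-1}<\mu_{2n}<\varepsilon_n . \tag{2}$$

Thus Cauchy's interlacing theorem survives the interaction. The physical reason is simple. An electron added exactly at the energy of a host level would need a node on the impurity, and positivity of the ground states forbids this node. The addition energies therefore cannot cross host levels when $U$ is switched on.

Section II maps the dot to a chain and compares ground states with different electron numbers. Section III derives the bounds on the spacing. Section IV returns to the experiments.

## II. Hamiltonian of the dot as a chain.

The model is

$$H=\sum_{j=1}^L\sum_\sigma\left[\varepsilon_jc^\dagger_{j\sigma}c_{j\sigma}+V_j(c^\dagger_{j\sigma}d_\sigma+\text{h.c.})\right]+\epsilon_d(n_{d\uparrow}+n_{d\downarrow})+Un_{d\uparrow}n_{d\downarrow}. \tag{3}$$

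We take $\varepsilon_1<\dots<\varepsilon_L$ and $V_j>0$, since phases can be absorbed in $c_j$. We set $\varepsilon_j=-\infty$ for $j<1$ and $\varepsilon_j=+\infty$ for $j>L$. Degenerate or uncoupled levels are covered by continuity, with non-strict inequalities.

Tridiagonalization of the host [11], starting from $\sum_jV_jc_j$, brings Eq. (3) to the form

$$H=\sum_{i=0}^M\sum_\sigma\xi_{i\sigma}n_{i\sigma}-\sum_{i=0}^{M-1}\sum_\sigma t_i(f^\dagger_{i\sigma}f_{i+1,\sigma}+\text{h.c.})+\frac U2Q(Q-1). \tag{4}$$

Here $t_i>0$, and $Q$ counts the electrons on sites $0,\dots,k$. For Eq. (3) we have $f_0=d$, $M=L$ and $k=0$. In this section we allow any $k<M$ and spin-dependent $\xi_{i\sigma}$.

We use the occupation basis, with up operators to the left of down operators and site indices increasing from left to right. All off-diagonal elements of $H$ are then non-positive. They connect all configurations with $n$ up and $m$ down electrons. By the Perron–Frobenius theorem each such sector has a unique normalized ground state $\psi_{nm}$, with strictly positive components [8,9]. Let $E(n,m)$ be its energy, and put

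$$\mu(n,m)=E(n,m)-E(n-1,m).$$

With spin rotation symmetry every multiplet has a member with $S_z=0$ or $\pm\frac12$. In that case

$$\mu_{2n-1}=\mu(n,n-1),\qquad \mu_{2n}=\mu(n,n). \tag{5}$$

*Heights.* We describe a configuration by integers $a_{i\sigma}$, $-1\le i\le M$, defined by

$$a_{-1,\uparrow}=a_{-1,\downarrow}=s,\qquad a_{i\uparrow}-a_{i-1,\uparrow}=n_{i\uparrow},\qquad a_{i\downarrow}-a_{i-1,\downarrow}=1-n_{i\downarrow}.$$

The base $s$ is any integer, and it is zero unless stated otherwise. An integer vector is *admissible* if its two bases agree and all its steps are 0 or 1. Its *label* is the triple of end values

$$A=(s,\;s+n,\;s+M+1-m).$$

We write $E_A=E(n,m)$, and $\psi(a)$ for the corresponding component of $\psi_{nm}$. We put $\psi(a)=0$ if $a$ is not admissible. The componentwise minimum $a\wedge b$ and maximum $a\vee b$ of admissible vectors are admissible, with labels $A\wedge B$ and $A\vee B$.

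For $U>0$ the following three inequalities hold:

$$\psi(a)\psi(b)\le\psi(a\wedge b)\,\psi(a\vee b)\quad\text{if }A\le B\text{ componentwise}, \tag{6}$$

$$\mu(n+1,m)>\mu(n,m), \tag{7}$$

$$\mu(n,m)>\mu(n,m-1). \tag{8}$$

Equation (6) is a lattice condition of the FKG–Holley type [12]. We prove all three by a maximum principle for pairs of configurations, in the spirit of Korevaar's concavity maximum principle [13].

*The maximum principle.* A hop across the bond $(i,i+1)$ changes the single coordinate $a_{i\sigma}$ by $\pm1$. Let $u$ run over these signed unit vectors, $0\le i<M$, and put $t_u=t_i$. The Schrödinger equation reads

$$E_A=\mathcal D(a)-\sum_ut_u\,r_u(a),\qquad r_u(a)=\frac{\psi(a+u)}{\psi(a)}, \tag{9}$$

where $\mathcal D$ is the diagonal part of $H$.

Since $Q=k+1+a_{k\uparrow}-a_{k\downarrow}$, the function $\mathcal D$ equals $-Ua_{k\uparrow}a_{k\downarrow}$ plus a sum of functions of single coordinates. With $p=a\wedge b$ and $q=a\vee b$ this gives

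$$X\equiv\mathcal D(a)+\mathcal D(b)-\mathcal D(p)-\mathcal D(q)=U\max\{0,\,(a_{k\uparrow}-b_{k\uparrow})(b_{k\downarrow}-a_{k\downarrow})\}\ge0 . \tag{10}$$

Fix two labels $A$ and $B$. Call an admissible pair $(a,b)$ with these labels *extremal* if it maximizes $\psi(a)\psi(b)/[\psi(p)\psi(q)]$. We claim that at an extremal pair

$$r_u(a)+r_u(b)\le r_u(p)+r_u(q)\quad\text{for every }u. \tag{11}$$

Suppose first that $a$ and $b$ differ in the coordinate of $u$, say with $a$ larger. Moving $a$ by $u$ moves $q$ by $u$ and leaves $p$ fixed. Moving $b$ moves only $p$. Maximality gives

$$r_u(a)\le r_u(q),\qquad r_u(b)\le r_u(p), \tag{12}$$

and Eq. (11) follows. Inadmissible moves cause no difficulty, because the left side is then zero.

Suppose next that the two coordinates agree and $u$ is positive. Moving either $a$ or $b$ moves only $q$. Moving both of them moves both $p$ and $q$. Hence

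$$r_u(a)\le r_u(q),\qquad r_u(b)\le r_u(q),\qquad r_u(a)r_u(b)\le r_u(p)r_u(q).$$

If $r_u(q)=0$, Eq. (11) is immediate. Otherwise it follows from

$$r_u(q)\,[r_u(p)+r_u(q)-r_u(a)-r_u(b)]\ge[r_u(q)-r_u(a)]\,[r_u(q)-r_u(b)]\ge0 .$$

For negative $u$ the roles of $p$ and $q$ are exchanged. This proves Eq. (11).

At an extremal pair Eq. (9) now gives

$$G\equiv E_A+E_B-E_{A\wedge B}-E_{A\vee B}=X+\sum_ut_u\,[r_u(p)+r_u(q)-r_u(a)-r_u(b)]\ge0 . \tag{13}$$

If $G=0$, then at every extremal pair $X=0$ and Eqs. (11) and (12) are equalities.

*Proof of Eq. (6).* For $A\le B$ we have $G=0$ identically. Choose an extremal pair with the smallest sum of the coordinates of $a$.

Suppose that $a_{i\sigma}-b_{i\sigma}$ has a positive maximum over $i$ for some $\sigma$. Take a maximal run of consecutive indices on which it is attained. The run excludes $-1$ and $M$, since $A\le B$. The vector $a$ enters the run with a step 1 and leaves it with a step 0. At some index of the run, therefore, a step 1 is followed by a step 0, and lowering $a$ there is admissible. By equality in Eq. (12) the new pair is extremal, contrary to our choice.

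Thus $a\le b$, and the maximal ratio equals one.

*Proof of Eqs. (7) and (8).* We first show that, when $G=0$, a strict inequality between heights can be moved to the left along the chain.

Let $(a,b)$ be extremal, with $a_{i\sigma}>b_{i\sigma}$ and $a_{i-1,\sigma}\le b_{i-1,\sigma}$ for some $i\ge1$. Omitting $\sigma$, we must have $a_{i-1}=b_{i-1}=b_i=h$ and $a_i=h+1$ for some integer $h$. Let $e$ be the unit vector of the coordinate $(i-1,\sigma)$. None of $b+e$, $p+e$, $a-e$, $q-e$ is admissible. Equality in Eq. (11) therefore gives

$$r_e(a)=r_e(q),\qquad r_{-e}(b)=r_{-e}(p).$$

If $b_{i-2}=h$, then $q+e$ is admissible. Both sides of the first equality are then positive, and $(a+e,b)$ is extremal. If $b_{i-2}=h-1$, then $p-e$ is admissible, and $(a,b-e)$ is extremal. In both cases the new pair has $a_{i-1,\sigma}>b_{i-1,\sigma}$, and no other coordinate has changed. The same argument applies with $a$ and $b$ exchanged.

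For Eq. (7), let $A$ be the sector $(n+1,m)$ with base 0, and $B$ the sector $(n-1,m)$ with base 1. Both $A\wedge B$ and $A\vee B$ describe the sector $(n,m)$, so $G=\mu(n+1,m)-\mu(n,m)$. Here $a_{M\uparrow}>b_{M\uparrow}$. If $G=0$, we could move this inequality to $i=0$. That is impossible, because $a_{0\uparrow}\le1\le b_{0\uparrow}$.

For Eq. (8), let $A$ and $B$ be the sectors $(n,m)$ and $(n-1,m-1)$. Then $A\wedge B$ and $A\vee B$ are the sectors $(n-1,m)$ and $(n,m-1)$, so $G=\mu(n,m)-\mu(n,m-1)$. Here $a_{M\uparrow}>b_{M\uparrow}$ and $a_{M\downarrow}<b_{M\downarrow}$. If $G=0$, we could move both inequalities to $i=k$. Equation (10) would then give $X>0$, a contradiction.

*Averages.* We will use Eq. (6) through the four functions theorem [14]. It states that if non-negative functions on a finite distributive lattice obey $F_1(a)F_2(b)\le F_3(a\wedge b)F_4(a\vee b)$, then $\sum F_1\sum F_2\le\sum F_3\sum F_4$. Our lattice is a large box of integer vectors. The choice $(F_1,\dots,F_4)=(gw,w',w,gw')$ gives Holley's inequality: for non-negative weights $w,w'$ and non-negative increasing $g$,

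$$w(a)w'(b)\le w(a\wedge b)\,w'(a\vee b)\ \text{ for all }a,b\quad\Longrightarrow\quad\langle g\rangle_w\le\langle g\rangle_{w'} . \tag{14}$$

The chain has thus supplied two facts: each ground state is positive, and ground states of different sectors are ordered. Neither fact requires integrability or a small parameter.

## III. The level spacing at arbitrary interaction.

We return to Eq. (3) and define

$$F(x)=x-\sum_{j=1}^L\frac{V_j^2}{x-\varepsilon_j}.$$

On each interval $(\varepsilon_{n-1},\varepsilon_n)$, $1\le n\le L+1$, this function increases from $-\infty$ to $+\infty$. Let $\lambda_n(\epsilon)$ be the root of $F(x)=\epsilon$ in that interval. It is the $n$-th level of the non-interacting dot with impurity energy $\epsilon$.

**General host.** For every real $U$ there are numbers $0\le\nu_{nm}\le1$ such that

$$\mu(n,m)=\lambda_n(\epsilon_d+U\nu_{nm}). \tag{15}$$

For $U>0$ they obey

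$$\nu_{n+1,m}\le\nu_{nm}<\nu_{n,m+1}. \tag{16}$$

Equations (5), (15) and (16) give Eq. (2). They also bound the spin gap

$$\Delta_S=E(n+1,n-1)-E(n,n)=\mu(n+1,n-1)-\mu(n,n),$$

namely

$$0<\Delta_S<\Delta_{2n}\le\lambda_{n+1}(\epsilon)-\lambda_n(\epsilon),\qquad\epsilon=\epsilon_d+U\nu_{nn}. \tag{17}$$

An even spacing thus never exceeds that of a non-interacting dot with a suitable impurity energy between $\epsilon_d$ and $\epsilon_d+U$.

**Uniform host.** As in Ref. [1], let $\varepsilon_j=j\delta$ with $\delta=2\Delta$, and let $V_j=v$ with $v^2=\Gamma\delta/\pi$. Let

$$W=\min(\varepsilon_n-\varepsilon_1,\;\varepsilon_L-\varepsilon_n)$$

be the distance to the band edge, and assume $W\ge\max(\Gamma,5\delta)$. Then for all $\epsilon_d$ and all $U>0$

$$0<\Delta_{2n-1}<\frac{2\delta}{\pi}\arctan\frac{U}{2\Gamma}, \tag{18}$$

$$\frac{2\delta}{\pi}\arctan\frac{2\Gamma}{U+\delta}<\Delta_S<\Delta_{2n}<\delta, \tag{19}$$

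$$\Delta_*<\Delta\,(1+\Gamma/W)\qquad(N=2n). \tag{20}$$

We now prove these statements, and then extend them to several virtual states.

*The secular equation.* Define

$$z=\langle\psi_{nm}|d^\dagger_\uparrow|\psi_{n-1,m}\rangle,\qquad z_j=\langle\psi_{nm}|c^\dagger_{j\uparrow}|\psi_{n-1,m}\rangle,\qquad \nu_{nm}=\frac{\langle\psi_{nm}|n_{d\downarrow}d^\dagger_\uparrow|\psi_{n-1,m}\rangle}{z}.$$

The impurity is the first site of the chain, so $d^\dagger_\uparrow$ produces no fermionic sign. Therefore $z>0$ and $0\le\nu_{nm}\le1$.

Write $\mu=\mu(n,m)$. The matrix elements of $[H,c^\dagger_{j\uparrow}]$ and $[H,d^\dagger_\uparrow]$ between the two ground states give

$$(\mu-\varepsilon_j)z_j=V_jz,\qquad(\mu-\epsilon_d-U\nu_{nm})z=\sum_jV_jz_j .$$

The first equation shows that $\mu\ne\varepsilon_j$. Eliminating $z_j$ gives $F(\mu)=\epsilon_d+U\nu_{nm}$. This step is the equation-of-motion formula for the self-energy [15], taken at a pole.

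Now $\mu$ is continuous in $U$ and never meets a host level. At $U=0$ it equals $\lambda_n(\epsilon_d)$. It therefore stays in $(\varepsilon_{n-1},\varepsilon_n)$ for all $U$, which proves Eq. (15).

*Monotonicity.* The strict inequality in Eq. (16) follows from Eqs. (8) and (15).

For the other inequality, let $a^+$ be the vector $a$ with all $a_{i\uparrow}$, $i\ge0$, raised by one. If $n_{d\uparrow}=0$, this is the configuration created by $d^\dagger_\uparrow$. Otherwise it is inadmissible. Put $w_n(a)=\psi(a)\psi(a^+)$ on the sector $(n-1,m)$, and $w_n=0$ elsewhere. Then

$$1-\nu_{nm}=\langle a_{0\downarrow}\rangle_{w_n}.$$

The map $a\mapsto a^+$ commutes with $\wedge$ and $\vee$. Applying Eq. (6) to both factors gives

$$w_n(a)\,w_{n+1}(b)\le w_n(a\wedge b)\,w_{n+1}(a\vee b).$$

Equation (14) with $g=a_{0\downarrow}$ yields $\nu_{n+1,m}\le\nu_{nm}$.

*Equations (18) and (19).* Completing the sum in $F$ to all integers $j$, we write

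$$F(x)=R(x)-\Gamma\cot\frac{\pi x}{\delta},\qquad R'(x)=1-v^2\sum_{j\notin[1,L]}(x-j\delta)^{-2}.$$

For $\varepsilon_{n-1}\le x\le\varepsilon_{n+1}$ the last sum is at most

$$2\sum_{l\ge0}(W+l\delta)^{-2}\le\frac{2}{W^2}+\frac2{W\delta}\le\frac{2.4}{W\delta}.$$

Since $2.4\,\Gamma/(\pi W)<1$, we have $0<R'<1$ on this interval. Together with Eq. (16) this gives

$$F(\mu_{2n}+\delta)>F(\mu_{2n})\ge F(\mu_{2n+1}).$$

Both $\mu_{2n}+\delta$ and $\mu_{2n+1}$ lie in $(\varepsilon_n,\varepsilon_{n+1})$, where $F$ increases. Hence $\Delta_{2n}<\delta$.

The arctangent bounds use two facts. By Eq. (15), the values of $F$ at any two addition energies differ by at most $U$. Also, for positive angles with $\phi+\phi'<\pi$,

$$\cot\phi+\cot\phi'=\frac{\sin(\phi+\phi')}{\sin\phi\,\sin\phi'}\ge2\cot\frac{\phi+\phi'}2 .$$

Take $\phi=\pi(\mu_{2n-1}-\varepsilon_{n-1})/\delta$ and $\phi'=\pi(\varepsilon_n-\mu_{2n})/\delta$. Since $R'>0$,

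$$U\ge F(\mu_{2n})-F(\mu_{2n-1})>2\Gamma\tan\frac{\pi\Delta_{2n-1}}{2\delta},$$

which is Eq. (18).

Next put $y=\mu(n+1,n-1)$, take $\phi=\pi(y-\varepsilon_n)/\delta$, and keep $\phi'$. Since $R'<1$ and $y-\mu_{2n}=\Delta_S<\delta$,

$$U\ge F(\mu_{2n})-F(y)>-\delta+2\Gamma\cot\frac{\pi\Delta_S}{2\delta}.$$

This completes Eq. (19).

*Equation (20).* We use trial states in which the host electrons are moved by one level, as in the twist argument of Ref. [16]. A cyclic shift of the host levels leaves the hybridization unchanged. At each particle number $H$ is therefore unitarily equivalent to both

$$H_+=H+\delta N_h-L\delta\,\hat n_L\qquad\text{and}\qquad H_-=H-\delta N_h+L\delta\,\hat n_1 .$$

Here $\hat n_j=\sum_\sigma c^\dagger_{j\sigma}c_{j\sigma}$ and $N_h=\sum_j\hat n_j$.

Let $\psi=\psi_{nn}$. Let $P$ project on $\hat n_L=0$ and $P'$ on $\hat n_1=2$. Use the trial state $c^\dagger_{L\uparrow}c^\dagger_{L\downarrow}\psi$ for $H_+$, and $c_{1\uparrow}c_{1\downarrow}\psi$ for $H_-$. With normalized averages we obtain

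$$E_{N+2}\le2\delta+\langle H+\delta N_h\rangle_{P\psi},\qquad E_{N-2}\le\langle H-\delta N_h\rangle_{P'\psi}. \tag{21}$$

It remains to bound the effect of the projections. The equation of motion gives

$$(H-E_N+\varepsilon_L)\,c_{L\sigma}\psi=-v\,d_\sigma\psi .$$

On states with $N-1$ electrons the operator on the left is at least $\varepsilon_L-\mu_{2n}$, which exceeds $W$ by Eq. (2). Hence $\|c_{L\sigma}\psi\|\le v/W$ and

$$\|(1-P)\psi\|^2\le\eta\equiv2v^2/W^2 .$$

Moreover,

$$\langle P\psi|H-E_N|P\psi\rangle=-\langle P\psi|H|(1-P)\psi\rangle=-v\sum_\sigma\langle P\psi|d^\dagger_\sigma c_{L\sigma}|\psi\rangle\le\frac{2v^2}W .$$

The operator $N_h$ commutes with $P$ and lies between $N-2$ and $N$. The projection therefore changes its average by at most $2\eta$.

The same bounds hold for $P'$, starting from $(H-E_N-\varepsilon_1)c^\dagger_{1\sigma}\psi=v\,d^\dagger_\sigma\psi$ and $\mu_{2n+1}-\varepsilon_1>W$. Adding the two inequalities (21) gives

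$$\frac{\Delta_*}{\Delta}\le1+\frac{2\Gamma}{\pi W(1-\eta)}+2\eta .$$

Here $\eta\le2\Gamma/(5\pi W)<0.13$. The last two terms sum to less than $\Gamma/W$, which proves Eq. (20).

*Optimality.* By Eq. (15), both ends of the interval in Eq. (2) are approached as $\epsilon_d\to\pm\infty$. The bound $\Delta_{2n}<\varepsilon_{n+1}-\varepsilon_{n-1}$ is approached as $V_n\to\infty$.

In the uniform host let $v\to0$. The $\mu_N$ then tend to the ordered list of $\epsilon_d$, $\epsilon_d+U$ and the doubled host levels. If $\epsilon_d>\varepsilon_L$, we get $\Delta_{2n}\to\delta$, $\Delta_{2n-1}\to0$ and $\Delta_*\to\Delta$. If $\epsilon_d<\varepsilon_1$ and $\epsilon_d+U>\varepsilon_L$, the two parities are exchanged. So $0<\Delta_N<2\Delta$ cannot be improved for either parity, and the leading constant in Eq. (20) is exact.

*Many virtual states with one contact.* A periodic orbit carries a whole ladder of states. Replace the impurity by $K$ distinct levels $d_s$ with a common charging energy $\frac U2Q(Q-1)$, $U>0$. Let the couplings have the product form $V_{js}=V_j\gamma_s\neq0$. Then

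$$\mu_1<\mu_2<\mu_3<\cdots,\qquad\varepsilon_{n-K}\le\mu_{2n-1}<\mu_{2n}\le\varepsilon_n . \tag{22}$$

To prove this, tridiagonalize both sides of the contact, as in Ref. [8]. The result is Eq. (4) with $k=K-1$. The first statement follows from Eqs. (5), (7) and (8).

For the second, add $\theta Q_\uparrow$ to $H$, where $Q_\uparrow=a_{k\uparrow}$ counts the up electrons in the ladder. This only changes the $\xi_{i\uparrow}$. Equations (6) and (14), with weights $\psi^2$, give

$$\partial_\theta\,\mu(n,m)=\langle Q_\uparrow\rangle_{nm}-\langle Q_\uparrow\rangle_{n-1,m}\ge0 .$$

For $n\le L$ the limit $\theta\to+\infty$ restricts both sectors to $Q_\uparrow=0$. The up electrons are then free in the host, and $\mu(n,m)\to\varepsilon_n$. For $n>K$ the limit $\theta\to-\infty$ restricts both sectors to $Q_\uparrow=K$, and $\mu(n,m)\to\varepsilon_{n-K}$. Monotonicity in $\theta$ gives Eq. (22).

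The interlacing needs some restriction on the impurity. Take two Anderson orbitals with $-U<\epsilon_d<-U/2$ and an exchange $J\,\mathbf S_1\cdot\mathbf S_2$, $J>0$. Couple each by $v$ to its own host level at zero energy. At $v=0$ the impurity ground state is a singlet. Adding an electron to it costs $E_+=\epsilon_d+U+3J/4$, and removing one costs $E_-=-\epsilon_d+3J/4>E_+$. To second order, each filled host mode contributes $-v^2/(2E_+)$ to the energy, and each empty one contributes $-v^2/(2E_-)$. So $\mu_5<0$ for small $v$, whereas Eq. (22) with $K=2$ would require $\mu_5\ge0$.

*Arbitrary virtual states.* An upper bound on the spacing holds even without such a restriction. Allow any couplings $V_{js}$ and any number-conserving interaction among the $d_s$, with spin included in the indices. Then **the rows of $V_{js}$ that belong to host modes with $\mu_N<\varepsilon_j<\mu_{N+1}$ are linearly independent.**

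The proof uses a decoupled host mode, a device also used by Bravyi and Gosset [17]. Suppose that $\sum_j\alpha_jV_{js}=0$ for all $s$, with $\alpha\ne0$ supported on these modes. Put

$$C=\sum_j\alpha_jc_j,\qquad C_x=\sum_j\alpha_j(\varepsilon_j-x)c_j .$$

For an $N$-electron ground state $\psi$ and real $x$,

$$(H-E_N+x)\,C\psi=-C_x\psi,\qquad(H-E_N-x)\,C^\dagger\psi=C_x^\dagger\psi .$$

Use these equations at $x=\mu_N$ and at $y=\mu_{N+1}$. In each of the sectors $N\mp1$, the two operators on the left commute and are non-negative. Therefore

$$0\le\langle C_x^\dagger C_y+C_yC_x^\dagger\rangle=\sum_j|\alpha_j|^2(\varepsilon_j-\mu_N)(\varepsilon_j-\mu_{N+1})<0,$$

a contradiction.

For spin-independent couplings of orbital rank $r$, a gap thus contains at most $r$ host levels. Inside an equally spaced band this gives $\Delta_N\le(r+1)\delta$. In the construction of Ref. [1], each host level couples only to the virtual state of its own energy window. A gap then contains at most one level from each window. If every window holds at least two levels, $\Delta_N\le3\delta$ inside the band, however the virtual states interact with each other.

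In all these cases the host spectrum limits the spacing, and the limit does not depend on the strength of the interaction.

## IV. Measured spacings and conclusions.

Consider a dot that is filled through the symmetric point, with the Fermi level inside the band. For equally spaced host levels, Eq. (2) alone gives $\Delta_*<2\Delta$ for any couplings. For a wide uniform band, Eq. (20) reduces this to $\Delta_*\le\Delta$. The prediction $\Delta_*\gg\Delta$ of Ref. [1] is therefore incorrect for the model in which it was derived.

The probable cause is the identification, in that work, of the chemical potential with the bare energy of the last Bethe pair. The difference $E_{N+2}-E_N$ also contains the displacement of all the other rapidities. Our proofs do not depend on this diagnosis.

Table I lists the values quoted in Ref. [1] for three clean samples; we have not reanalysed the data. By Eq. (2), a spacing $\Delta_N$ requires two adjacent host spacings whose sum exceeds $\Delta_N$. The last row gives this requirement, to be compared with the mean value 2. Within the model of Eq. (3), an anomaly of the quoted size must already be present in the host spectrum.

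**Table I.** Large spacings as quoted in Ref. [1], and the host interval that they require.

| Sample | Ref. [2] | Ref. [3] | Ref. [4] |
|---|---|---|---|
| Predicted in Ref. [1], in units of $\Delta$ | 3–10 | 4–16 | 3–13 |
| Read from the data in Ref. [1], in units of $\Delta$ | 10 | 6–8 | 6 |
| $(\varepsilon_{n+1}-\varepsilon_{n-1})/2\Delta$ must exceed | 5 | 3–4 | 3 |

We have not computed the numbers $\nu_{nm}$, which contain the Kondo crossover studied in Refs. [6–8]. Interactions among host electrons, beyond a constant charging energy, are also outside the model. They remain a possible source of the observed fluctuations.

In summary, the addition energies of the finite Anderson model interlace with the host levels at every interaction strength. When the chemical potential equals the $n$-th host level, the dot holds exactly $2n$ electrons, whatever $\epsilon_d$ and $U$ may be. For repulsive $U$ the electrons enter strictly one at a time. A local moment can exchange the even and odd spacings, but in a uniform host, away from the band edges, it cannot raise either of them to $2\Delta$.
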